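\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ve}{\varepsilon}


\begin{document}

\title[An elementary proof of the adjoint purity theorem]
{Purity over the invariants of the adjoint action:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected simple algebraic group over a field $k$ of
characteristic zero, with Lie algebra $\g$. By a theorem of
Colliot-Th\'el\`ene, Kunyavski\u\i, Popov, and Reichstein, $k(G)$ and
$k(\g)$ are purely transcendental over their subfields of
$G$-invariants when $G$ is split of type ${\sf A}_n$ or ${\sf C}_n$,
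and are not even stably so outside the types ${\sf A}_n$, ${\sf C}_n$,
${\sf G}_2$. We give a short proof of this theorem. The negative part
is deduced from unique factorization and the parity of one integer.
The positive part is obtained by exhibiting generators. No torsors or
cohomology are used.
\end{abstract}

\maketitle

\section*{Introduction}

Call a field extension $E/F$ {\em pure} if $E=F(z_1,\dots,z_d)$ with
$z_1,\dots,z_d$ algebraically independent over $F$, and {\em stably
pure} if $E(t_1,\dots,t_m)/F$ is pure for some independent variables
$t_1,\dots,t_m$.

Throughout, $k$ is a field of characteristic zero. A connected
semisimple $k$-group $G$ acts by conjugation on itself and on its Lie
algebra $\g$, and one may ask whether the function fields $k(G)$ and
$k(\g)$ are pure over the fields of invariants. Our aim is a simpler
proof of the following answer, which is the main theorem of
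\cite{CKPR}.

\begin{thm}[{\cite[Theorem 0.2]{CKPR}}]\label{main}
Suppose that $G$ is a connected simple algebraic $k$-group, and let
$X$ stand for either $G$ or $\g$.
\begin{enumerate}
\item[\rm(a)] If $G$ is split of type ${\sf A}_n$ or ${\sf C}_n$, then
$k(X)/k(X)^G$ is pure.
\item[\rm(b)] If the type of $G$ is none of ${\sf A}_n$, ${\sf C}_n$,
${\sf G}_2$, then $k(X)/k(X)^G$ is not stably pure.
\end{enumerate}
\end{thm}

The split group of type ${\sf G}_2$, which the theorem leaves aside,
was later shown to give pure extensions by Anderson, Florence, and
Reichstein \cite{AFR}. Premet \cite{Pr} used a modular version of (b)
to disprove the Gelfand--Kirillov conjecture in the types that (b)
covers. A recent preprint of Gavrish \cite{Ga} disproves it for all
simple Lie algebras not of type ${\sf A}_n$, through a different
obstruction.

The proof in \cite{CKPR}, which is the only complete one that we know,
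develops a theory of versal $(G,S)$-fibrations and combines it with
Kostant's section, so as to pass to the quotient of $G$ by its generic
torus. For (b) it then extracts a permutation resolution of the weight
lattice from a Picard group, and excludes such a resolution by group
cohomology. For (a) it uses special groups, a double coset space, and,
in type ${\sf C}_n$, a classification of certain permutation lattices.
The argument given here needs none of these. It has three steps.

\vskip 2mm
(i) (\S\ref{sect.action}) The Galois cover given by the Weyl group $W$
turns purity into the existence of $W$-invariant coordinates. An
explicit map from a maximal torus to its Lie algebra carries such
coordinates from $\g$ to $G$.

\vskip 2mm
(ii) (\S\ref{sect.nonrat}) Stable purity forces the following property
of two commuting involutions $\sigma,\tau\in W$ and a weight $\beta$:
if the equations $\nu-\sigma\nu=\beta$ and $\nu-\tau\nu=\beta$ can be
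solved separately in the weight lattice, then they can be solved
together. The common solution is the weight of the numerator of a
certain fraction in lowest terms. A subdiagram ${\sf B}_3$ or
${\sf D}_4$ violates this property.

\vskip 2mm
(iii) (\S\ref{sect.rat}) In types ${\sf A}_n$ and ${\sf C}_n$ the
generic matrix $x$ is recovered from its characteristic polynomial and
the vectors $xv,x^2v,\dots$, for a fixed $v$. The relations among these
vectors can be eliminated by solving linear equations.

\vskip 2mm
Several ingredients are borrowed. The Weyl cover is classical, and it
is applied to this problem in \cite{Pr} and \cite[\S IV]{AFR}. The map
in (i) is the restriction to a torus of a generalized Cayley map of
Kostant and Michor \cite{KM}; see also \cite[\S10]{LPR}. The use of
irreducible polynomials as a permutation basis goes back to Swan
\cite{Sw} and Voskresenski\u\i\ (see \cite{Vo}), and it underlies
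\cite[Theorem 6.3]{CKPR}. Up to relabelling, our groups
$\langle\sigma,\tau\rangle$ are those of \cite[\S7]{CKPR}, where
calculations from \cite{CK} are used. In fact (ii) is an elementary
form of the obstruction found there; see Remark~\ref{rem.sha}. Related
configurations of orthogonal roots occur in \cite[\S4.1]{Ga}. Singling
out a vector of the natural representation is also the starting point
of \cite[\S9]{CKPR}. What we add is the direct argument for (ii), the
generators in (iii), and the observation that (i) is the only reduction
required.

\vskip 3mm
{\bf Some terminology}
\vskip 1mm

Simple groups may have a nontrivial finite centre. We count
${\sf B}_2$ as ${\sf C}_2$ and ${\sf D}_3$ as ${\sf A}_3$, and we number
simple roots as in \cite{Bou}. An algebraic closure of $k$ is denoted
by $\kbar$. Beyond the textbook theory of semisimple groups and their
highest weight modules, we quote a single fact (see
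\cite[Prop.~1]{Po}):
\begin{enumerate}
\item[(F)] {\it The coordinate ring of a simply connected semisimple
group over an algebraically closed field of characteristic zero is a
unique factorization domain, and its units are the nonzero constants.}
\end{enumerate}

\section{The conjugation action and the adjoint action}
\label{sect.action}

In this section $G$ is split semisimple. Fix a split maximal torus $T$,
with Lie algebra $\lt$, normalizer $N$, Weyl group $W=N/T$, and root
system $R$. Let $(X,Y)$ be one of the pairs $(G,T)$, $(\g,\lt)$, and
write $g\cdot y$ for the action of $G$ on $X$. The group $W$ acts
faithfully on the field $L=k(Y)$, and it acts freely on $G/T\times Y$
by
\[
w(gT,y)=(gn^{-1}T,\;n\cdot y),\qquad w=nT.
\]
Let $t=(t_1,\dots,t_m)$, $m\geqslant0$, be independent variables fixed
by $W$, and put
\[
E=k(G/T\times Y)(t).
\]

\begin{lem}\label{lem.cover}
\begin{enumerate}
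\item[\rm(a)] There are identifications $k(X)=k(G/T\times Y)^W$ and
$k(X)^G=L^W$. In particular, $k(X)/k(X)^G$ has transcendence degree
$\dim G/T$.
\item[\rm(b)] The extension $k(X)(t)/k(X)^G$ is pure if and only if
$E=L(z)$ for a family $z$ of $W$-invariant elements algebraically
independent over $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The morphism $G/T\times Y\to X$, $(gT,y)\mapsto g\cdot y$, is
$G$-equivariant and constant on $W$-orbits. Over $\kbar$, a general
point of $X$ is conjugate to a point $y\in Y$ whose centralizer has
identity component $T$. If $g\cdot y'=y$ with $y'\in Y$, then
$gTg^{-1}$ centralizes $y$, so $g\in N$. Thus a general fibre is one
$W$-orbit. Since the characteristic is zero, the morphism is dominant
of degree $|W|$, which gives the first identification. The second
follows on taking $G$-invariants, because $k(G/T\times Y)^G=L$.

(b) By (a), the extension in question is $E^W/L^W$. No nontrivial
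element of $W$ fixes $L$ pointwise, so $E$ is the compositum of $L$ and
$E^W$ by Galois theory. Hence $E^W=L^W(z)$ implies $E=L(z)$.
Conversely, if $E=L(z)$ with $z$ invariant and independent, then $W$
acts only on the coefficients, and $E^W=L^W(z)$. Finally, independence
over $L$ is the same as independence over $L^W$, as $L/L^W$ is
algebraic.
\end{proof}

\begin{lem}\label{lem.transfer}
If $k(\g)/k(\g)^G$ is pure, then so is $k(G)/k(G)^G$.
\end{lem}

\begin{proof}
Identify $\lt$ with $\lt^*$ by the Killing form, which on $\lt$ is
$\sum_{\alpha\in R}d\alpha\otimes d\alpha$, and let $h_\alpha\in\lt$
correspond to $d\alpha$. The morphism
\[
T\to\lt,\qquad s\mapsto\sum_{\alpha\in R}\alpha(s)\,h_\alpha,
\]
is $W$-equivariant. Its differential at $1$ is
$y\mapsto\sum d\alpha(y)h_\alpha=y$, so it is dominant. We obtain
compatible $W$-equivariant inclusions $k(\lt)\subset k(T)$ and
$k(G/T\times\lt)\subset k(G/T\times T)$.

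By Lemma~\ref{lem.cover}(b) with $m=0$, we have
$k(G/T\times\lt)=k(\lt)(z)$, where $z$ consists of $\dim G/T$ invariant
elements. The field $k(T)(z)$ contains both $k(T)$ and $k(G/T)$, so it
equals $k(G/T\times T)$. The elements $z$ are independent over $k(T)$,
their number being the transcendence degree. Now apply
Lemma~\ref{lem.cover}(b) to $X=G$.
\end{proof}

\section{Nonrationality}
\label{sect.nonrat}

We keep the notation of \S\ref{sect.action} and write $P$ for the
weight lattice of $R$. Part (b) of Theorem~\ref{main} will follow by
confronting the next proposition with Lemma~\ref{lem.roots}.

\begin{prop}\label{prop.criterion}
Assume that $k$ is algebraically closed and that $k(X)/k(X)^G$ is
stably pure. Let $\sigma,\tau\in W$ be commuting involutions, and let
$\beta,\lambda,\mu\in P$ satisfy
\[
\beta=\lambda-\sigma\lambda=\mu-\tau\mu .
\]
Then $\beta=\nu-\sigma\nu=\nu-\tau\nu$ for a single $\nu\in P$.
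\end{prop}

The proof relies on a similar statement, with sums in place of
differences, for permutation modules.

\begin{lem}\label{lem.perm}
Let commuting involutions $\sigma,\tau$ act on a free abelian group
$M$, of any rank, by permuting a basis $B$. If $u=a+\sigma a=b+\tau b$
with $a,b\in M$, then $u=h+\sigma h=h+\tau h$ for some $h\in M$.
\end{lem}

\begin{proof}
Working orbit by orbit, we may assume that
$\langle\sigma,\tau\rangle$ is transitive on $B$. The element $u$ is
fixed by $\sigma$ and $\tau$, so all its coefficients are equal to one
integer $c$. If $c$ is even, take $h=u/2$. If $c$ is odd, then $\sigma$
fixes no element of $B$, because such an element has an even
coefficient in $a+\sigma a$; the same goes for $\tau$. Pick $e\in B$.
Either $B$ has two elements and $\sigma e=\tau e\neq e$, and we take
$h=ce$; or $B$ has four elements, and we take $h=c(e+\sigma\tau e)$.
\end{proof}

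\begin{proof}[Proof of Proposition~{\rm\ref{prop.criterion}}]
By Lemma~\ref{lem.cover}(b), for a suitable $m$ we have $E=L(z)$ with
$z$ invariant and algebraically independent. Thus $W$ acts on the
polynomial ring $L[z]$, and {\em the free abelian group
$E^\times/L^\times$ has a basis permuted by $W$}, namely the classes of
irreducible polynomials.

The variety $G/T$ and its $W$-action depend only on the isogeny class
of $G$. We therefore keep $L$ as it is, and from now on let $G$, $T$,
$N$ refer to the simply connected cover, so that $P$ is the character
group of $T$. Put
\[
S=L\otimes_k k[G][t].
\]
As $L$ is pure over $k$, this is a localization of a polynomial ring
over $k[G]$. Hence $S$ is a unique factorization domain, by (F). Also
$S^\times=L^\times$, by (F) over an algebraic closure of $L$.

The group $N$ acts on $S$, and on its fraction field $\Omega$, by
$(nf)(g,y,t)=f(gn,n^{-1}\cdot y,t)$. We have $\Omega^T=E$, with the
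action of $W$ considered above. Say that $f\in\Omega^\times$ has {\em
weight} $\chi\in P$ if $sf=\chi(s)f$ for all $s\in T(k)$. Fix a
representative in $N(k)$ of each $w\in W$ and let $wf$ denote the image
of $f$ under it; if $f$ has weight $\chi$, then $wf$ has weight
$w\chi$. We write $f\sim f'$ when $f/f'\in L^\times$.

\smallskip
{\em Step 1.} There are nonzero functions $f_\chi\in k[G]$, one for
each $\chi\in P$, such that
\[
f_\chi\text{ has weight }\chi,\qquad wf_\chi\sim f_{w\chi}\quad(w\in W).
\]
Indeed, for each $W$-orbit in $P$ take the simple $G$-module $V$ whose
highest weight lies in that orbit, and a nonzero linear form $\xi$ on
$V$. For $\chi$ in the orbit, the $\chi$-weight space of $V$ is a line
$ke_\chi$, and $w$ maps it to $ke_{w\chi}$. Set
$f_\chi(g)=\xi(ge_\chi)$. This function is nonzero because $Ge_\chi$
spans $V$.

\smallskip
{\em Step 2.} The functions
\[
u=f_\beta f_{-\beta},\qquad
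a=f_\beta f_{\sigma\lambda}/f_\lambda,\qquad
b=f_\beta f_{\tau\mu}/f_\mu
\]
have weight $0$, so they lie in $E^\times$. The hypothesis gives
$\sigma\beta=\tau\beta=-\beta$, whence
$u\sim a\cdot\sigma a\sim b\cdot\tau b$. By Lemma~\ref{lem.perm},
applied to $E^\times/L^\times$, there is $h\in E^\times$ with
$u\sim h\cdot\sigma h\sim h\cdot\tau h$. Then $\varphi=f_\beta/h$ has
weight $\beta$ and satisfies
\begin{equation}\label{e.inverse}
\sigma\varphi\sim\tau\varphi\sim\varphi^{-1}.
\end{equation}

\smallskip
{\em Step 3.} Write $\varphi=p/q$ with $p,q\in S$ coprime. Such $p$ and
$q$ are unique up to factors in $L^\times$. Since $s\varphi\sim\varphi$
for $s\in T(k)$, the line $Lp$ is $T$-stable. Now $T$ acts $L$-linearly
on $S$, and $S$ is the direct sum of its weight spaces, so $p$ has a
weight $\nu\in P$. The same uniqueness, applied to \eqref{e.inverse},
gives $\sigma p\sim\tau p\sim q$. Thus $q$ has weight
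$\sigma\nu=\tau\nu$, and the weight of $\varphi$ is
$\beta=\nu-\sigma\nu=\nu-\tau\nu$.
\end{proof}

\begin{lem}\label{lem.roots}
Suppose that the Dynkin diagram of $R$ has a subdiagram of type
${\sf B}_3$ or ${\sf D}_4$. Then there are commuting involutions
$\sigma,\tau\in W$ and a root $\beta$ such that each of the equations
$\nu-\sigma\nu=\beta$ and $\nu-\tau\nu=\beta$ has a solution in $P$,
but the two have no common solution in $P$.
\end{lem}

\begin{proof}
Let $\alpha_i$ be the simple roots of the subdiagram and let
$\varpi_i\in P$ be the corresponding fundamental weights of $R$. In the
usual coordinates $\alpha_1=\ve_1-\ve_2$ and $\alpha_2=\ve_2-\ve_3$.
For ${\sf B}_3$ we have $\alpha_3=\ve_3$, and we put $J=\{3\}$. For
${\sf D}_4$ we have $\alpha_3=\ve_3-\ve_4$ and $\alpha_4=\ve_3+\ve_4$,
and we put $J=\{3,4\}$. Take $\beta=\ve_1+\ve_2$. In both cases the
roots $\beta$, $\alpha_1$, $\alpha_j$ $(j\in J)$ are pairwise
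orthogonal, and
\begin{equation}\label{e.coroot}
\beta^\vee=\alpha_1^\vee+2\alpha_2^\vee+\sum_{j\in J}\alpha_j^\vee .
\end{equation}
The products of reflections $\sigma=s_\beta s_{\alpha_1}$ and
$\tau=s_\beta\prod_{j\in J}s_{\alpha_j}$ are therefore commuting
involutions, and
\[
\nu-\sigma\nu=\langle\nu,\beta^\vee\rangle\beta
 +\langle\nu,\alpha_1^\vee\rangle\alpha_1,\qquad
\nu-\tau\nu=\langle\nu,\beta^\vee\rangle\beta
 +\sum_{j\in J}\langle\nu,\alpha_j^\vee\rangle\alpha_j .
\]
By \eqref{e.coroot}, $\varpi_3$ solves the first equation and
$\varpi_1$ solves the second. A common solution would have
$\langle\nu,\beta^\vee\rangle=1$ and $\langle\nu,\alpha_i^\vee\rangle=0$
for $i\in\{1\}\cup J$. Then \eqref{e.coroot} would give
$1=2\langle\nu,\alpha_2^\vee\rangle$, which is impossible for
$\nu\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(b)}]
By Galois descent, $\kbar(X)^G$ is the compositum of $\kbar$ and
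$k(X)^G$. Stable purity is thus inherited by $\kbar(X)/\kbar(X)^G$, and
we may assume that $k=\kbar$. The diagrams ${\sf B}_n$ $(n\geqslant3)$
and ${\sf F}_4$ contain ${\sf B}_3$. The diagrams ${\sf D}_n$
$(n\geqslant4)$, ${\sf E}_6$, ${\sf E}_7$, and ${\sf E}_8$ contain
${\sf D}_4$. In each of these cases Lemma~\ref{lem.roots} shows that
the conclusion of Proposition~\ref{prop.criterion} fails.
\end{proof}

\begin{remark}\label{rem.sha}
Sending $\sigma$ and $\tau$ to $\beta$, and $1$ and $\sigma\tau$ to
$0$, defines a $1$-cocycle of $\langle\sigma,\tau\rangle$ with values
in $P$. Lemma~\ref{lem.roots} says that its class is nonzero but
vanishes on every cyclic subgroup. The existence of such a class is
the content of \cite[Prop.~7.1]{CKPR}.
\end{remark}

\section{Rationality}
\label{sect.rat}

It remains to prove Theorem~\ref{main}(a). By Lemma~\ref{lem.transfer}
we only need to treat $X=\g$. Put $F=k(\g)$ and $K=F^G$. Since the
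centre of $G$ acts trivially on $\g$, these fields depend only on the
isogeny class of $G$. So we may take $\g=\mathfrak{sl}_{n+1}$ or
$\g=\mathfrak{sp}_{2n}$, realized in the standard way by $r\times r$
matrices, where $r=n+1$ or $r=2n$. By Lemma~\ref{lem.cover}(a), {\em it
is enough to generate $F$ over $K$ by $\dim G/T$ elements}, for these
will then be algebraically independent.

Let $x$ be the generic element of $\g$. This is a matrix whose entries
generate $F$ over $k$ and whose characteristic polynomial has
coefficients in $K$. Define column vectors in $F^r$ by
\[
v_0=(1,\dots,1)^{\sf T},\qquad v_j=x^jv_0\quad(j\geqslant1).
\]
The vectors $v_0,\dots,v_{r-1}$ form a basis of $F^r$: their
determinant becomes a nonzero Vandermonde determinant when $x$ is
specialized to a diagonal matrix in $\g$ with distinct eigenvalues. By
the Cayley--Hamilton theorem,
\begin{equation}\label{e.CH}
v_j\in Kv_0+\dots+Kv_{r-1}\quad\text{for all }j\geqslant 0 .
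\end{equation}
The matrix $x$ is determined by the fact that it maps
$v_0,\dots,v_{r-1}$ to $v_1,\dots,v_r$. Hence
\begin{equation}\label{e.generate}
F=K(v_1,\dots,v_{r-1}),
\end{equation}
where adjoining a vector means adjoining its coordinates.

\medskip
{\bf Type ${\sf A}_n$.} Here \eqref{e.generate} provides
$n(n+1)=\dim G/T$ generators, as required.

\medskip
{\bf Type ${\sf C}_n$.} Let $\omega$ be the symplectic form and put
$m_j=\omega(v_0,v_j)$. Since $\omega(xv,v')=-\omega(v,xv')$ for all
$v,v'$, we have
\begin{equation}\label{e.gram}
\omega(v_i,v_j)=(-1)^i\,m_{i+j}.
\end{equation}
Taking $i=j$ shows that $m_{2i}=0$. Together with \eqref{e.CH}, this
implies that every $m_j$ lies in the field
\[
F_0=K(m_1,m_3,\dots,m_{2n-1}).
\]
Set $F_j=F_{j-1}(v_j)$ for $1\leqslant j\leqslant 2n-1$, so that
$F_{2n-1}=F$ by \eqref{e.generate}.

For a fixed $j$ in this range, the relations \eqref{e.gram} with
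$i=0,\dots,j-1$ form a system of linear equations for $v_j$ over
$F_{j-1}$. The system has rank $j$, because $\omega$ is nondegenerate
and $v_0,\dots,v_{j-1}$ are linearly independent. It therefore
expresses $j$ of the coordinates of $v_j$ through the other $2n-j$,
and these generate $F_j$ over $F_{j-1}$. Altogether, $F$ is generated
over $K$ by
\[
n+\sum_{j=1}^{2n-1}(2n-j)=2n^2=\dim G/T
\]
elements. Theorem~\ref{main} is proved. \qed

\end{document}
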